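\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\SepStk}{SepStk}
\DeclareMathOperator{\Mfld}{Mfld}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\htp}{\mathrm{htp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Piinfty}{\Pi_{\infty}}
\newcommand{\Dalg}[1]{\Delta^{#1}_{\mathrm{alg}}}
\newcommand{\Dtop}[1]{\Delta^{#1}_{\mathrm{top}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\quot}{/\!\!/}
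\newcommand{\abs}[1]{\lvert #1 \rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{Global spaces from stacks by induction on isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Clough, Cnossen and Linskens that global spaces form the homotopy localization of sheaves on separated differentiable stacks. The equivalence comes from an explicit adjunction. Its unit is shown to be invertible by an induction on isotropy groups, using covers by round balls.
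\end{abstract}

\tableofcontents

\section{Introduction}

Equivariant K-theory and Borel cohomology assign invariants to a manifold $M$ with an action of a compact Lie group $G$, and these invariants see only the stack $M\quot G$. They can be computed from open covers, and they do not distinguish $M$ from $M\times\R$. Global homotopy theory \cite{GH07,Sch18} describes such theories in another way, through their values on the classifying stacks $\bbB G$. These stacks are the objects of an $\infty$-category $\Glo$, whose presheaves are called \emph{global spaces}.

The subject of this article is the theorem that the two descriptions agree. On the geometric side one takes sheaves of spaces on the site $\SepStk$ of separated differentiable stacks with its open covers, and contracts the line in the manner of Morel and Voevodsky \cite{MV99}. The theorem has two predecessors:
\begin{itemize}
\item For the site $\Mfld$ of manifolds, the localization is the $\infty$-category $\Spc$ of spaces, by Dugger \cite[Proposition~8.3]{Dug01}. The localization functor $\Piinfty\colon\Shv(\Mfld)\to\Spc$ is the colimit-preserving extension of the singular homotopy type.
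\item For the site of $G$-manifolds, it is the $\infty$-category of $G$-spaces, by Cnossen \cite[Theorem~4.4.16]{Cno23}.
\end{itemize}
The result for stacks is due to Clough, Cnossen and Linskens \cite{CCL24}.

\begin{maintheorem}[\ref{thm:main}]
The localization of $\Shv(\SepStk)$ at the maps $\Xx\times\R\to\Xx$, for $\Xx\in\SepStk$, is given by a functor
\[
\Piinfty^{\Glo}\colon\Shv(\SepStk)\to\PSh(\Glo)
\]
which satisfies $\Piinfty^{\Glo}(\Xx)(\bbB G)\simeq\Piinfty\iHom_{\Shv(\Mfld)}(\bbB G,\Xx)$ for all separated stacks $\Xx$ and compact Lie groups $G$.
\end{maintheorem}

The proof in \cite{CCL24}, which is the only earlier one we know of, studies the localization before identifying it. It shows by dimension theory that $\Shv(\SepStk)$ is hypercomplete, and uses this to pass to a site of Euclidean stacks. It establishes a formula for the homotopy localization of presheaves, shows that isotropy functors commute with sheafification and with this localization, and applies Dugger's theorem. A recognition theorem then exhibits the homotopy invariant sheaves as presheaves on an auxiliary $\infty$-category $\Glo^{\mathrm{Stk}}$, which finally has to be identified with $\Glo$.

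We use none of these steps. We take the formula in the theorem as the definition of a global space $\pi(\Xx)$, and assign to a global space $A$ the presheaf $N(A)=\Hom(\pi(-),A)$. This presheaf is homotopy invariant and takes the value $A(\bbB G)$ at $\bbB G$. The theorem then follows formally from two facts:
\begin{itemize}
\item \emph{Detection} (Proposition~\ref{prop:detection}): equivalences of homotopy invariant sheaves can be checked on the stacks $\bbB G$.
\item \emph{Descent} (Proposition~\ref{prop:descent}): the functor $\pi$ takes open covers to colimits.
\end{itemize}
Descent reduces by a base change to Segal's theorem on open covers of a space. Detection rests on the following observation. Cover an invariant open subset of a $G$-representation by its non-fixed locus and by balls around fixed points. Then each finite intersection either has smaller isotropy groups or contracts equivariantly to a point, so one can induct on $G$.

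Besides standard differential topology and category theory, we quote three results: the linearization theorem for proper Lie groupoids, on which \cite{CCL24} also relies; Segal's theorem; and the fact that nearby homomorphisms of compact Lie groups are conjugate. The last one serves only to match the smooth and the topological definitions of $\Glo$. The proof also works with isotropy restricted to any class of groups (Corollary~\ref{cor:families}), so Dugger's theorem comes out as a special case.

Several of the ideas have earlier sources. The functor $\pi$ goes back to Gepner and Henriques \cite{GH07}, and we use the form given to it by Gepner and Meier \cite{GM23}. The statement of Proposition~\ref{prop:detection} is \cite[Proposition~2.19]{CCL24}; our proof of it combines the familiar gluing argument from convex sets \cite[\S V.9]{Bre93} with induction over closed subgroups as in Palais \cite{Pal60}. Testing on the stacks $\bbB G\times M$, as in Proposition~\ref{prop:descent}, is the idea behind the isotropy functors of \cite{CCL24}, and Juran proved a Mayer--Vietoris form of descent for orbifolds \cite[Proposition~5.24]{Jur20}. The comparison of the models of $\Glo$ follows the strategy of \cite[Proposition~2.30]{CCL24}. What we contribute is the inductive proof of detection and the direct route from detection and descent to the theorem.

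\subsection*{Structure of the article}
Subsection~\ref{subsec:stacks} fixes conventions. Detection is proved in Subsection~\ref{subsec:invariant} and descent in Subsection~\ref{subsec:singular}. In Subsection~\ref{subsec:global} we recall $\Glo$ and prove the main theorem. Subsection~\ref{subsec:families} treats restricted isotropy.

\section{The homotopy localization of sheaves on stacks}

\subsection{Stacks and open covers}\label{subsec:stacks}

\begin{notation}
Manifolds are smooth, Hausdorff and second countable. Representations are finite-dimensional and orthogonal. Presheaves take values in $\Spc$, where all limits and colimits of groupoids and simplicial sets are formed, and $\abs{-}$ denotes the colimit of a simplicial object. We fix a smooth function $\lambda\colon\R\to[0,1]$ with $\lambda(0)=0$ and $\lambda(1)=1$.
\end{notation}

\begin{definition}[Separated stack, \cite{BX11}]
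A sheaf of groupoids on $\Mfld$ is a \emph{separated stack} if it has a smooth atlas and a proper diagonal, or equivalently if it is presented by a proper Lie groupoid. These stacks form an essentially small $(2,1)$-category $\SepStk$. An \emph{open cover} is a family of open substacks which together contain every point, and a sieve is covering if it contains an open cover.
\end{definition}

Open substacks correspond to invariant open subsets of an atlas. They are separated, they are stable under pullback, and their inclusions are monomorphisms. In particular, the open substacks of $M\quot G$ are the stacks $U\quot G$ with $U\subseteq M$ open and invariant, and those of $\bbB G\times M$ are the stacks $\bbB G\times U$ with $U\subseteq M$ open. Maps of stacks glue along open covers, so we may regard separated stacks as objects of $\Shv(\SepStk)$.

\begin{theorem}[Linearization, {\cite{Wei02,Zun06}, \cite[Theorem~1]{CS13}}]\label{thm:linearization}
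Let $x$ be a point of a separated stack, and let $G_x$ be its isotropy group, a compact Lie group. Then $x$ has an open neighborhood isomorphic to $U\quot G_x$, where $U$ is an invariant open subset of a $G_x$-representation.
\end{theorem}

The references state this for a proper Lie groupoid, whose linear model along the orbit of $x$ is Morita equivalent to the action of $G_x$ on the normal space. See \cite[Theorem~3.7.2]{Cno23} for the formulation with stacks.

Given an open cover $\{\Uu_i\}_{i\in I}$, we write $\Uu_J=\bigcap_{i\in J}\Uu_i$, where $J$ always runs through the poset of nonempty finite subsets of $I$. We use the sheaf condition in the following standard form.

\begin{lemma}\label{lem:sheaf}
A presheaf $F$ on $\SepStk$ or on $\Mfld$ is a sheaf if and only if $F(\Xx)\to\lim_J F(\Uu_J)$ is an equivalence for every open cover $\{\Uu_i\}$ of every object $\Xx$.
\end{lemma}
\begin{proof}
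The fiber of $\colim_J\Hom(\Yy,\Uu_J)\to\Hom(\Yy,\Xx)$ over a map $f$ is the nerve of the poset of those $J$ for which $f$ factors through $\Uu_J$. This poset is closed under unions, so it is empty or contractible. Hence the presheaf $\colim_J\Uu_J$ is the sieve generated by the cover. Such sieves suffice to test the sheaf condition: any covering sieve $R$ contains one, say $R'$, and $R'\to R$ is a colimit of its base changes to representables, which are again sieves generated by open covers.
\end{proof}

\subsection{Detection on classifying stacks}\label{subsec:invariant}

\begin{definition}[Homotopy invariance]
A presheaf $F$ on $\SepStk$ is \emph{homotopy invariant} if it inverts all projections $\Xx\times\R\to\Xx$. We write $\Shv^{\htp}(\SepStk)$ for the $\infty$-category of homotopy invariant sheaves.
\end{definition}

Such an $F$ sends the inclusions $\Xx\to\Xx\times\R$ at $0$ and at $1$ to homotopic maps, so it inverts smooth homotopy equivalences. We need one example. Let $W$ be a convex invariant open subset of a $G$-representation, containing a fixed point $c$. The equivariant homotopy $(w,t)\mapsto c+\lambda(t)(w-c)$ shows that $F$ inverts $W\quot G\to\bbB G$.

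\begin{proposition}[Detection]\label{prop:detection}
Let $\varphi\colon F\to F'$ be a map of homotopy invariant sheaves which is an equivalence at $\bbB G$ for every compact Lie group $G$. Then $\varphi$ is an equivalence.
\end{proposition}
\begin{proof}
Call a separated stack \emph{good} if $\varphi$ is an equivalence at it. By Lemma~\ref{lem:sheaf}, a stack is good if it has an open cover whose finite intersections $\Uu_J$ are all good. For a compact Lie group $G$, let $P(G)$ be the assertion that $U\quot G$ is good for every invariant open subset $U$ of a $G$-representation. We first observe:
\begin{equation}\label{eq:local}
\text{if $P(G_x)$ holds for all points $x$ of $\Xx$, then $\Xx$ is good.}
\end{equation}
Indeed, cover $\Xx$ by the charts of Theorem~\ref{thm:linearization}. A finite intersection of charts is open in one of them, so it is again of the form $U\quot G_x$.

It remains to prove $P(G)$ for all $G$. By induction on the dimension and then on the number of components, we may assume $P(H)$ for all proper closed subgroups $H$ of $G$. Let $U$ be an invariant open subset of a $G$-representation $V$. Cover $U$ by $U\setminus V^G$ together with all open balls in $U$ whose center lies in $V^G$. These sets are open and invariant. Let $W$ be a finite intersection of them.
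\begin{itemize}
\item If $W$ contains no fixed point, then the isotropy groups of $W\quot G$ are proper closed subgroups of $G$, and $W\quot G$ is good by \eqref{eq:local}.
\item If $W$ contains a fixed point, then it is an intersection of balls, hence convex. So $F$ and $F'$ both invert $W\quot G\to\bbB G$, and $W\quot G$ is good because $\bbB G$ is.
\end{itemize}
Therefore $U\quot G$ is good.
\end{proof}

\subsection{Singular complexes and descent}\label{subsec:singular}

\begin{definition}
Let $\Dalg{n}=\{x\in\R^{n+1}\mid\sum_i x_i=1\}$, and let $\Dtop{n}\subseteq\Dalg{n}$ be the usual compact simplex. For a presheaf $E$ on $\Mfld$, put $S(E)=\abs{E(\Dalg{\bullet})}$. This defines a colimit-preserving functor $S\colon\PSh(\Mfld)\to\Spc$.
\end{definition}

The next lemma is a well-known form of Whitney approximation; compare \cite{BNV16,Bun22}. We include a proof because the simplices $\Dalg{n}$ are not compact.

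\begin{lemma}\label{lem:whitney}
For every manifold $M$, the maps of simplicial sets
\[
C^\infty(\Dalg{\bullet},M)\longrightarrow C^0(\Dalg{\bullet},M)\longrightarrow C^0(\Dtop{\bullet},M)=\Sing(M)
\]
are weak equivalences.
\end{lemma}
\begin{proof}
Let $\partial\subseteq\Dalg{n}$ be the union of the hyperplanes $x_i=0$. The subpolyhedron $\partial\cup\Dtop{n}$ is contractible: moving $x$ linearly to the point with coordinates $\max(x_i,0)/\sum_j\max(x_j,0)$ deforms it onto $\Dtop{n}$. It is therefore a retract of $\Dalg{n}$, which shows that the second map is a trivial Kan fibration.

For the first map we may take $M$ to be open in some $\R^d$, since every connected manifold is a smooth retract of such a set. For $y\in M$, let $B(y)$ be the open ball around $y$ of radius $\operatorname{dist}(y,\R^d\setminus M)$. It suffices to construct a simplicial map $r\colon C^0(\Dalg{\bullet},M)\to C^\infty(\Dalg{\bullet},M)$ with $r(g)(x)\in B(g(x))$ for all $g$ and $x$. Indeed, for a simplex $\tau$ of $\Delta[1]$, viewed as an affine map $\Dalg{n}\to\Dalg{1}\cong\R$, the formula
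\[
(g,\tau)\longmapsto(1-\lambda\circ\tau)\,g+(\lambda\circ\tau)\,r(g)
\]
then gives a simplicial homotopy from the identity to $r$ which preserves the smooth simplices.

We define $r$ on nondegenerate simplices $g$ by induction on the dimension. We are given a map $h$ on $\partial$ which is smooth on each hyperplane and satisfies $h(x)\in B(g(x))$, and we need a smooth extension to $\Dalg{n}$ with the same property. The requirements are convex, so by a partition of unity it is enough to meet them near each point $p$. If $p\notin\partial$, take the constant map $g(p)$. Otherwise let $K=\{i\mid p_i=0\}$, choose $k\notin K$, and use the $x_i$ with $i\neq k$ as coordinates. Take
\[
\sum_{\emptyset\neq L\subseteq K}(-1)^{\#L+1}\,h\circ q_L,
\]
where $q_L$ sets the coordinates in $L$ to zero. This map is smooth, and by cancellation it equals $h$ on each hyperplane through $p$. Its value at $x$ lies in $B(g(x))$ for $x=p$, hence for $x$ near $p$.
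\end{proof}

\begin{theorem}[{Segal \cite[Proposition~4.1]{Seg68}; see also \cite[Theorem~A.3.1]{Lur17}}]\label{thm:segal}
For an open cover $\{M_i\}$ of a manifold $M$, the map $\colim_J\Sing(M_J)\to\Sing(M)$ is an equivalence in $\Spc$.
\end{theorem}

\begin{corollary}\label{cor:shape}
For an open cover $\{M_i\}$ of a manifold $M$, the map $\colim_J S(M_J)\to S(M)$ is an equivalence. The restriction of $S$ to $\Shv(\Mfld)$ is $\Piinfty$.
\end{corollary}
\begin{proof}
The first claim follows from Lemma~\ref{lem:whitney} and Theorem~\ref{thm:segal}. By Lemma~\ref{lem:sheaf}, it implies that the right adjoint of $S$ takes values in sheaves. So the restriction of $S$ to sheaves preserves colimits. It agrees with $\Sing$ on manifolds, and these two properties characterize $\Piinfty$.
\end{proof}

For a separated stack $\Xx$, we abbreviate the mapping stack $\iHom_{\Shv(\Mfld)}(\bbB G,\Xx)$ to $\iHom(\bbB G,\Xx)$. Its value on a manifold $M$ is $\Hom(\bbB G\times M,\Xx)$.

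\begin{proposition}[Descent]\label{prop:descent}
For an open cover $\{\Uu_i\}$ of a separated stack $\Xx$ and a compact Lie group $G$, the map
\[
\colim_J S\bigl(\iHom(\bbB G,\Uu_J)\bigr)\longrightarrow S\bigl(\iHom(\bbB G,\Xx)\bigr)
\]
is an equivalence.
\end{proposition}
\begin{proof}
For a presheaf $E$ on $\Mfld$ with a map to $\iHom(\bbB G,\Xx)$, let $E_J\subseteq E$ be the preimage of $\iHom(\bbB G,\Uu_J)$. We show more generally that $\colim_J S(E_J)\to S(E)$ is an equivalence. Colimits of presheaves are stable under pullback, so both sides preserve colimits in $E$. We may thus assume that $E$ is a manifold $M$, equipped with a map $f\colon\bbB G\times M\to\Xx$. Then $f^{-1}(\Uu_i)=\bbB G\times M_i$ for an open cover $\{M_i\}$ of $M$, and $E_J=M_J$. Now apply Corollary~\ref{cor:shape}.
\end{proof}

\subsection{The equivalence with global spaces}\label{subsec:global}

\begin{construction}[{\cite[Construction~A.6]{GM23}}]\label{cons:quotient}
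Let $\Cc$ be a $(2,1)$-category with finite products, and let $\Delta^\bullet$ be a cosimplicial object of $\Cc$ with $\Delta^0$ terminal. The simplicial groupoids $\Hom_{\Cc}(X\times\Delta^\bullet,Y)$ enrich $\Cc$, with composition $(g,f)\mapsto g\circ(f,\pr_2)$. Realizing them gives an $\infty$-category $\Cc_{\abs{\Delta}}$ with the same objects as $\Cc$ and with
\[
\Hom_{\Cc_{\abs{\Delta}}}(X,Y)\simeq\abs{\Hom_{\Cc}(X\times\Delta^\bullet,Y)}.
\]
Including the $0$-simplices defines a functor $\Cc\to\Cc_{\abs{\Delta}}$, and the displayed equivalence is natural in $X,Y\in\Cc$. The construction is covariant in product-preserving functors and contravariant in the cosimplicial object.
\end{construction}

\begin{definition}[Global spaces, {\cite[Definitions~2.7 and~2.8]{GM23}}]
Apply Construction~\ref{cons:quotient} to topological stacks and $\Dtop{\bullet}$. The full subcategory on the stacks $\bbB G$, for compact Lie groups $G$, is denoted $\Glo$. A \emph{global space} is an object of $\PSh(\Glo)$.
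\end{definition}

In \cite{CCL24} the simplices $\Dalg{\bullet}$ are used in place of $\Dtop{\bullet}$. The next proposition shows that this makes no difference, and that one may also work with smooth stacks. For this we need the following result of Montgomery--Zippin and Conner--Floyd.

\begin{theorem}[{\cite{MZ42,CF64}; see \cite[Proposition~A.25]{Sch18}}]\label{thm:rigidity}
Let $G$ and $H$ be compact Lie groups, and give the set $\hom(G,H)$ of continuous homomorphisms the compact-open topology. Then the orbits of the conjugation action of $H$ are open.
\end{theorem}

\begin{proposition}\label{prop:models}
Form $\SepStk_{\abs{\Delta}}$ using $\Dalg{\bullet}$. Its full subcategory on the stacks $\bbB G$ is equivalent to $\Glo$, and also to the variant of $\Glo$ defined with $\Dalg{\bullet}$.
\end{proposition}
\begin{proof}
Forgetting smooth structures and then restricting to $\Dtop{\bullet}$ gives functors between the three $\infty$-categories. They are the identity on objects, and on mapping spaces they are the realizations of
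\begin{equation}\label{eq:models}
\Hom_{\mathrm{sm}}(\bbB G\times\Dalg{\bullet},\bbB H)\to\Hom_{\mathrm{top}}(\bbB G\times\Dalg{\bullet},\bbB H)\to\Hom_{\mathrm{top}}(\bbB G\times\Dtop{\bullet},\bbB H).
\end{equation}
Let $T$ be one of the simplices. A map $\bbB G\times T\to\bbB H$ is a principal $H$-bundle on $T$ with an action of $G$ by bundle automorphisms over $T$. The bundle is trivial, so the action is given by a family of homomorphisms $T\times G\to H$. Isomorphisms are given by maps $T\to H$, acting by conjugation. All these data are smooth in the first term of \eqref{eq:models}, and continuous in the other two.

Since $T$ is connected, Theorem~\ref{thm:rigidity} shows that a continuous family is a continuous map from $T$ to a single orbit $O=H\cdot\alpha$. This orbit is the manifold $H/Z$, where $Z$ is the centralizer of $\alpha(G)$. The smooth families are exactly the smooth maps to $O$ (see also \cite[\S1]{Par26}). For one direction, the continuous homomorphism $\alpha$ is smooth, so evaluation $O\times G\to H$ is smooth. For the other, the descending chain condition on closed subgroups gives $g_1,\dots,g_m\in G$ such that $Z$ is the common centralizer of the $\alpha(g_i)$. Evaluation at the $g_i$ then embeds $O$ as a submanifold of $H^m$.

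Thus each groupoid in \eqref{eq:models} is naturally equivalent to a disjoint union, over the orbits $O$, of the action groupoids of $C(T,H)$ on $C(T,O)$, with $C$ equal to $C^\infty$ or $C^0$. The nerve of this action groupoid is $C(T,H^k\times O)$ in degree $k$. For fixed $k$ and $O$, the maps \eqref{eq:models} are those of Lemma~\ref{lem:whitney} for the manifold $H^k\times O$. So they are equivalences after realization.
\end{proof}

From now on we regard $\Glo$ as a full subcategory of $\SepStk_{\abs{\Delta}}$.

\begin{construction}
Define $\pi\colon\SepStk\to\PSh(\Glo)$ by $\pi(\Xx)=\Hom_{\SepStk_{\abs{\Delta}}}(-,\Xx)\vert_{\Glo}$. Naturally in $\Xx$, we have
\begin{equation}\label{eq:pi}
\pi(\Xx)(\bbB G)\simeq\abs{\Hom(\bbB G\times\Dalg{\bullet},\Xx)}=S\bigl(\iHom(\bbB G,\Xx)\bigr).
\end{equation}
Extending $\pi$ by colimits gives an adjunction
\[
\Pi\colon\PSh(\SepStk)\rightleftarrows\PSh(\Glo)\colon N,\qquad N(A)(\Xx)=\Hom(\pi(\Xx),A).
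\]
Let $\Piinfty^{\Glo}$ be the restriction of $\Pi$ to $\Shv(\SepStk)$.
\end{construction}

\begin{theorem}\label{thm:main}
The functor $N$ is an equivalence from $\PSh(\Glo)$ onto $\Shv^{\htp}(\SepStk)$. Hence its left adjoint $\Piinfty^{\Glo}$ is the localization of $\Shv(\SepStk)$ at the maps $\Xx\times\R\to\Xx$. For every separated stack $\Xx$ and compact Lie group $G$,
\[
\Piinfty^{\Glo}(\Xx)(\bbB G)\simeq\Piinfty\iHom(\bbB G,\Xx).
\]
\end{theorem}
\begin{proof}
\emph{Step 1: $N(A)$ is a homotopy invariant sheaf.} For an open cover $\{\Uu_i\}$ of $\Xx$, we have $\colim_J\pi(\Uu_J)\simeq\pi(\Xx)$ by \eqref{eq:pi} and Proposition~\ref{prop:descent}. So $N(A)$ is a sheaf by Lemma~\ref{lem:sheaf}. The projection $\Xx\times\R\to\Xx$ is invertible in $\SepStk_{\abs{\Delta}}$ with inverse the zero section, because $(x,s,t)\mapsto(x,st)$, for $t\in\R\cong\Dalg{1}$, is a path from the composite $(x,s)\mapsto(x,0)$ to the identity. So $\pi$ inverts the projection, and hence so does $N(A)$.

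\emph{Step 2: $N$ is conservative.} The presheaf $\pi(\bbB G)$ is represented by $\bbB G$, so $N(A)(\bbB G)\simeq A(\bbB G)$.

\emph{Step 3: the unit $F\to N\Pi F$ is an equivalence for $F\in\Shv^{\htp}(\SepStk)$.} For every presheaf $F$ there are natural equivalences
\[
(N\Pi F)(\bbB G)\simeq(\Pi F)(\bbB G)\simeq\abs{F(\bbB G\times\Dalg{\bullet})}.
\]
The first is Step 2. The second holds because both sides preserve colimits in $F$ and agree on representables by \eqref{eq:pi}. Under these equivalences, the unit at $\bbB G$ is the inclusion $F(\bbB G)\to\abs{F(\bbB G\times\Dalg{\bullet})}$ of the $0$-simplices. By the Yoneda lemma it suffices to check this on the identity of $\bbB G$, which both maps send to the identity in $\Glo$.

If $F$ is homotopy invariant, then $F(\bbB G\times\Dalg{\bullet})$ is a constant simplicial space, as $\Dalg{n}\cong\R^n$. So the unit is an equivalence at every $\bbB G$. If $F$ is also a sheaf, then by Step 1 we may apply Proposition~\ref{prop:detection}, and the unit is an equivalence.

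By Step 1, the functors $\Pi$ and $N$ restrict to an adjunction between $\Shv^{\htp}(\SepStk)$ and $\PSh(\Glo)$. Its unit is invertible and its right adjoint is conservative, so its counit is invertible by a triangle identity. This proves the first claim. The second follows because the homotopy invariant sheaves are exactly the local objects for the maps $\Xx\times\R\to\Xx$. The formula follows from \eqref{eq:pi} and Corollary~\ref{cor:shape}.
\end{proof}

\subsection{Restricted isotropy}\label{subsec:families}

Let $\Ff$ be a class of compact Lie groups closed under isomorphism; it need not be closed under subgroups. Write $\SepStk_{\Ff}$ for the site of separated stacks with all isotropy groups in $\Ff$, and $\Glo_{\Ff}$ for the full subcategory of $\Glo$ on the $\bbB G$ with $G\in\Ff$.

\begin{corollary}[{cf.\ \cite[Corollary~2.37]{CCL24}}]\label{cor:families}
The formula $A\mapsto\Hom(\pi(-)\vert_{\Glo_{\Ff}},A)$ defines an equivalence $\PSh(\Glo_{\Ff})\simeq\Shv^{\htp}(\SepStk_{\Ff})$.
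\end{corollary}
\begin{proof}
The category $\SepStk_{\Ff}$ is closed under open substacks and under products with manifolds. In the proof of Proposition~\ref{prop:detection}, read $P(G)$ as a statement about those $U\quot G$ which lie in $\SepStk_{\Ff}$. The hypothesis at $\bbB G$ is used only when $U$ contains a fixed point, and in that case $G\in\Ff$. The proof of Theorem~\ref{thm:main} now applies without change.
\end{proof}

For the class of finite groups this describes the homotopy theory of orbifolds. For the trivial group it is Dugger's theorem.

\end{document}
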